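\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Anisotropic vortices of negative degree]{A short existence proof for anisotropic Ginzburg-Landau vortices of negative degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kowalczyk, Lamy and Smyrnelis proved that the planar system
\[
\Delta u+\delta\nabla(\dv u)+\delta\curl^*(\curl u)=(|u|^2-1)u
\]
has entire solutions of each degree $d\leq-1$ when $|\delta|$ is small. We give a short proof of their theorem, in which the degree is read off from a single circle of low energy. It needs no Pohozaev identity and no multi-vortex construction. It also applies to a wider range of anisotropies, namely $0<|\delta|<8/9$ when $d=-1$.
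\end{abstract}

\maketitle

\section{Introduction}

This note is about maps $u\colon\R^2\to\R^2\simeq\C$ that solve
\begin{equation}\label{eq:gl}
\Delta u+\delta\nabla(\dv u)+\delta\curl^*(\curl u)=(|u|^2-1)u.
\end{equation}
Here $|\delta|<1$, $\curl u=\partial_1u_2-\partial_2u_1$ and $\curl^*=(\partial_2,-\partial_1)$. The system is a model for point defects in liquid crystals, and $\delta$ measures the difference between two elastic constants \cite{clerc,CKP}.

For $\delta=0$, the ansatz $\eta(r)e^{id\theta}$ produces a vortex of any degree $d\neq0$ from an ordinary differential equation \cite{CET,HH}. For $\delta\neq0$ it does so only in degree one \cite{clerc}. Kowalczyk, Lamy and Smyrnelis \cite[Theorem~1.1]{KLS} obtained vortices of every negative degree, for small $|\delta|$, by minimizing the energy under a finite group of symmetries. Later work has dealt with the far field of these solutions \cite{CL}, and with the energy of minimizers in bounded domains with boundary data of negative degree \cite{GMS}.

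We give a short proof of the theorem of \cite{KLS}, in the following form. Throughout, $D_r$ is the open disk of radius $r$ centered at the origin.

\begin{theorem}\label{t:main}
Let $d\leq-1$ be an integer, and let
\begin{equation}\label{eq:range}
0<|\delta|<\delta_0(d):=1-\frac{d^2}{(|d|+2)^2}.
\end{equation}
Then \eqref{eq:gl} has two distinct smooth entire solutions $u^+$ and $u^-$. Each satisfies $|u(x)|\to1$ as $|x|\to\infty$,
\[
\int_{\R^2}(1-|u|^2)^2<2\pi d^2,\qquad\text{and}\qquad\deg(u;\partial D_r)=d\ \text{ for all large }r.
\]
\end{theorem}

\begin{remark}
The threshold in \cite[Proposition~4.1]{KLS} is $\min\big(\frac{1-d}{2d^2-5d+5},\frac2{\sqrt3}-1\big)$. The one in \eqref{eq:range} is more than five times larger for every $d$. For $d=-1$ it is $8/9$, against about $0.155$. The restriction $\delta\neq0$ is implicit in \cite{KLS}, and the strict inequality requires it: for $\delta=0$, every solution of degree $d$ with finite potential energy has $\int(1-|u|^2)^2=2\pi d^2$ \cite{BMR}.
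\end{remark}

The two solutions lie in the two symmetry classes introduced in \cite{KLS}. With $n=1-d\geq2$, they satisfy
\begin{equation}\label{eq:sym}
u^\pm(e^{i\pi/n}z)=-e^{i\pi/n}u^\pm(z),\qquad u^\pm(\bar z)=\pm\overline{u^\pm(z)}.
\end{equation}
As in that paper, we minimize among symmetric maps on $D_R$ and let $R\to\infty$. The difficulty is that zeros may escape to infinity and change the degree. In \cite{KLS} this is excluded by studying the entire limit. That argument combines a Jerrard-Sandier lower bound, a differential inequality based on an anisotropic Pohozaev identity, and a competitor with several rings of vortices.

We work instead on $D_R$, before taking the limit. The boundary datum is chosen so that its $0$-homogeneous extension has energy $c/s$ on $\partial D_s$, with $c<\pi d^2$. Call a large circle $\partial D_s$ \emph{good} if the minimizer has energy at most $\pi d^2/s$ on it. By symmetry a good circle can only have degree $d$, so it can be filled with one vortex at cost $c\ln s+O(1)$. Now start from any large radius $r$ and move outwards to the first good circle $\partial D_s$, or to the boundary if there is none. The annulus just crossed carries energy at least $c\ln(s/r)$, which leaves at most $c\ln r+O(1)$ for $D_r$. This bound passes to the limit. The limit therefore has arbitrarily large good circles, and its degree is $d$.

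Besides the symmetry classes and the limit $R\to\infty$, we take from \cite{KLS} the congruence for the degree and the observation that $e^{id\theta}$ is not optimal on the circle. Filling a circle by interpolating modulus and phase is a classical device, used in \cite{shafrir} and in \cite{KLS}. Bounding the potential energy by rescaling, rather than by a Pohozaev identity, is an idea from the isotropic theory; see \cite{dPF}, and also \cite[Chapter~III]{BBH} and \cite{struwe}. All these steps are proved below. The only outside results used are the interior estimates for linear elliptic systems with constant coefficients.

Section~\ref{s:equiv} sets up the symmetry class and the boundary datum. Section~\ref{s:entire} constructs an entire solution, and Section~\ref{s:deg} computes its degree and completes the proof.

\section{Equivariant maps}\label{s:equiv}

Multiplication by $i$ turns a solution of \eqref{eq:gl} into a solution for $-\delta$, and exchanges the two signs in \eqref{eq:sym}. We may therefore assume $0<\delta<1$. Since $\curl^*\curl=\nabla\dv-\Delta$, the system reads
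\begin{equation}\label{eq:L}
Lu:=(1-\delta)\Delta u+2\delta\nabla(\dv u)=(|u|^2-1)u.
\end{equation}
Its weak solutions are the critical points of $E(u;\Omega)=\int_\Omega \big(Q(\nabla u)+W(u)\big)$, where
\[
Q(\nabla u)=\frac{1-\delta}2|\nabla u|^2+\delta(\dv u)^2,\qquad W(u)=\frac14(1-|u|^2)^2.
\]
The equation, and the energy on $D_R$, are invariant under $u\mapsto\pm A^{-1}u\circ A$ for $A\in O(2)$.

We call a map \emph{equivariant} if it satisfies \eqref{eq:sym} with the sign $+$. Such maps are the fixed points of a finite group $G$ of the transformations above. Suppose that an equivariant map $u$ is continuous and has no zero on $\partial D_r$. As $-e^{i\pi/n}=e^{id\pi/n}$, its phase changes by $d\pi/n+2k\pi$ along any arc of angle $\pi/n$, and by continuity $k\in\Z$ does not depend on the arc. Its degree is thus $d+2nk$. Since $2n-|d|=|d|+2$, we obtain
\begin{equation}\label{eq:gap}
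\deg(u;\partial D_r)=d\qquad\text{or}\qquad|\deg(u;\partial D_r)|\geq|d|+2.
\end{equation}

\begin{lemma}\label{l:zeta}
There exist a smooth equivariant map $\zeta=e^{i\psi(\theta)}$ of degree $d$ on $\R^2\setminus\{0\}$, and a number $c\in(0,\pi d^2)$, such that
\begin{equation}\label{eq:zeta}
E(\zeta;D_s\setminus D_r)=c\ln\frac sr\qquad\text{for }0<r<s.
\end{equation}
\end{lemma}

\begin{proof}
If $\zeta=e^{i\psi(\theta)}$, then $r|\nabla\zeta|=|\psi'|$ and $r\dv\zeta=\psi'\cos(\psi-\theta)$. So \eqref{eq:zeta} holds with
\[
c=\frac12\int_0^{2\pi}\big(1+\delta\cos(2\psi-2\theta)\big)(\psi')^2\,d\theta.
\]
For $t\in\R$, the phase $\psi=d\,\theta+t\sin2n\theta$ gives an equivariant map of degree $d$, with
\[
c(t)=\frac12\int_0^{2\pi}\big(1+\delta\cos(2n\theta-2t\sin2n\theta)\big)(d+2nt\cos2n\theta)^2\,d\theta.
\]
We have $c(0)=\pi d^2$ and $c'(0)=\pi\delta(d^2+2nd)=\pi\delta d(2-d)<0$. Take $t>0$ small.
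\end{proof}

We fix $\zeta$ and $c$ from now on. The letter $K$ denotes constants that depend only on $d$, $\delta$ and $\zeta$, and may change from line to line.

\section{Construction of an entire solution}\label{s:entire}

For $R>1$, let $u_R$ minimize $E(\cdot\,;D_R)$ among the equivariant maps in $H^1(D_R;\C)$ that equal $\zeta$ on $\partial D_R$. This class is weakly closed and contains $\min(|x|,1)\zeta$. Hence $u_R$ exists by the direct method, and
\begin{equation}\label{eq:total}
E(u_R;D_R)\leq c\ln R+K.
\end{equation}
The first variation of $E$ at $u_R$ takes the same value on a test function as on its average over $G$. That average is an admissible variation, so $u_R$ is a weak solution of \eqref{eq:L}.

\begin{proposition}\label{p:entire}
Each $u_R$ is smooth in $D_R$. Along a sequence $R\to\infty$, the maps $u_R$ converge in $C^\infty_{\mathrm{loc}}(\R^2)$ to an equivariant solution $u$ of \eqref{eq:L} such that
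\[
2\int_{\R^2}W(u)\leq c\qquad\text{and}\qquad|u(x)|\to1\ \text{ as }|x|\to\infty.
\]
\end{proposition}

\begin{proof}
For $0<\lambda<1$, compare $u_R$ with the map equal to $u_R(x/\lambda)$ in $D_{\lambda R}$ and to $\zeta$ in $D_R\setminus D_{\lambda R}$. Rescaling preserves the integral of $Q$ and multiplies that of $W$ by $\lambda^2$. Minimality and \eqref{eq:zeta} give $(1-\lambda^2)\int_{D_R}W(u_R)\leq c\ln(1/\lambda)$. Dividing by $1-\lambda$ and letting $\lambda\to1$, we find
\begin{equation}\label{eq:pot}
2\int_{D_R}W(u_R)\leq c.
\end{equation}

The symbol of $-L$ has eigenvalues $(1\pm\delta)|\xi|^2$, so $L$ is elliptic. For disks $B'\Subset B$ and $1<p<\infty$, interior regularity gives
\[
\|v\|_{W^{2,p}(B')}\leq C\big(\|Lv\|_{L^p(B)}+\|v\|_{L^p(B)}\big),
\]
and the same holds with $C^{k+2,1/2}$ and $C^{k,1/2}$ in place of $W^{2,p}$ and $L^p$; see for instance \cite[Chapters~5 and~7]{GM}. Since $|v|^4\leq2+8W(v)$, the bound \eqref{eq:pot} controls $u_R$ in $L^4$, and hence $Lu_R$ in $L^{4/3}$, on every disk of radius at most $1$ in $D_R$. We apply the first estimate with $p=4/3$, use $W^{2,4/3}\subset C^{0,1/2}$, and iterate the second. It follows that $u_R$ is smooth in $D_R$, and that each norm $\|u_R\|_{C^k(D_{R-1})}$ is bounded independently of $R$.

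Ascoli's theorem now provides the limit $u$, and Fatou's lemma gives $2\int W(u)\leq c$. The function $W(u)$ is integrable and globally Lipschitz, so it tends to $0$ at infinity.
\end{proof}

\section{The solution has degree $d$ at infinity}\label{s:deg}

We now assume $0<\delta<\delta_0(d)$, so that
\begin{equation}\label{eq:small}
(1-\delta)(|d|+2)^2>d^2.
\end{equation}
For a map $v$ that is smooth near $\partial D_s$, we say that the radius $s$ is \emph{good for $v$} if
\[
\int_{\partial D_s}\big(Q(\nabla v)+W(v)\big)\leq\frac{\pi d^2}{s}.
\]

\begin{proposition}\label{p:deg}
The solution $u$ of Proposition~\ref{p:entire} satisfies $\deg(u;\partial D_r)=d$ for all large $r$.
\end{proposition}

The proof rests on one lemma, which is proved afterwards.

\begin{lemma}\label{l:good}
There is $r_0>1$, depending only on $d$ and $\delta$, with the following property. If $v$ is equivariant and $s\geq r_0$ is good for $v$, then:
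\begin{enumerate}
\item[(i)] $v$ has no zero on $\partial D_s$, and $\deg(v;\partial D_s)=d$;
\item[(ii)] some equivariant $\tilde v\in H^1(D_s;\C)$ equals $v$ on $\partial D_s$ and has $E(\tilde v;D_s)\leq c\ln s+K$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:deg}]
Let $r_0\leq r<R$. The radii in $[r,R)$ that are good for $u_R$ form a relatively closed set. Let $s$ be the smallest of them, or $s=R$ if there is none. In both cases
\[
E(u_R;D_s)\leq c\ln s+K.
\]
For $s<R$ this follows from Lemma~\ref{l:good}(ii) and minimality, and for $s=R$ it is \eqref{eq:total}. No radius in $(r,s)$ is good, and $c<\pi d^2$, so
\[
E(u_R;D_r)\leq c\ln s+K-\pi d^2\ln\frac sr\leq c\ln r+K.
\]
Letting $R\to\infty$, we obtain $E(u;D_r)\leq c\ln r+K$ for all $r\geq r_0$.

If no large radius were good for $u$, we would have $E(u;D_r)\geq\pi d^2\ln r-O(1)$ as $r\to\infty$, contradicting $c<\pi d^2$. So $u$ has arbitrarily large good radii, and by Lemma~\ref{l:good}(i) its degree on those circles is $d$. Since $|u|\to1$ at infinity, the degree is the same on all large circles.
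\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:good}]
Let $g(\theta)=v(se^{i\theta})$. Since $s$ is good,
\begin{equation}\label{eq:circle}
\int_0^{2\pi}\Big(\frac{1-\delta}2|g'|^2+s^2W(g)\Big)\,d\theta\leq\pi d^2.
\end{equation}

(i) The function $h=1-|g|$ satisfies $h^2\leq4W(g)$ and $|h'|\leq|g'|$. By \eqref{eq:circle},
\[
\max h^2\leq\frac1{2\pi}\|h\|_{L^2}^2+2\|h\|_{L^2}\|h'\|_{L^2}\leq\frac Ks.
\]
Put $m=\min|g|$. In view of \eqref{eq:small}, we can choose $r_0$ so that $s\geq r_0$ implies
\[
\tfrac12\leq|g|\leq2\qquad\text{and}\qquad(1-\delta)m^2(|d|+2)^2>d^2.
\]
The Cauchy-Schwarz inequality, applied to the derivative of the phase of $g$, gives $\int|g'|^2\geq2\pi m^2(\deg g)^2$. With \eqref{eq:circle} this yields $(1-\delta)m^2(\deg g)^2\leq d^2$. Hence $|\deg g|<|d|+2$, and $\deg g=d$ by \eqref{eq:gap}.

(ii) Equivariance makes $g(0)$ real. Replacing $v$ by $-v$ if necessary, we assume $g(0)>0$. As $g/\zeta$ has degree zero and $\zeta(0)=1$, we can write $g=\zeta e^w$, where $w\colon\R\to\C$ is smooth and $2\pi$-periodic, and $w(0)=\ln g(0)$ is real. From $w'=g'/g-\zeta'/\zeta$ and \eqref{eq:circle} we get
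\[
\|w'\|_{L^2(0,2\pi)}+\|w\|_{L^\infty}\leq K.
\]
By equivariance, the continuous functions $w(\theta+\pi/n)-w(\theta)$ and $w(-\theta)-\overline{w(\theta)}$ take values in $2\pi i\Z$. The first has mean zero and the second vanishes at $0$, so both vanish identically. Therefore
\[
\tilde v(re^{i\theta})=\min(r,1)\,\zeta(\theta)\,e^{rw(\theta)/s}
\]
is equivariant, and it equals $v$ on $\partial D_s$.

In $D_1$ we have $|\tilde v|\leq2$ and $|\nabla\tilde v|\leq K(1+|w'|)$, so $E(\tilde v;D_1)\leq K$. For $1<r<s$, the bounds $|\nabla\zeta|\leq K/r$ and $|e^{rw/s}-1|\leq Kr/s$ give $|\nabla\tilde v-\nabla\zeta|\leq K(1+|w'|)/s$. Also, $|\tilde v|=|g|^{r/s}$ lies between $1$ and $|g|$. Thus
\[
Q(\nabla\tilde v)\leq Q(\nabla\zeta)+K\,\frac{1+|w'|^2}{rs},\qquad W(\tilde v)\leq W(g).
\]
Integrating against $r\,dr\,d\theta$ and using \eqref{eq:zeta} and \eqref{eq:circle}, we conclude that $E(\tilde v;D_s\setminus D_1)\leq c\ln s+K$.
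\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $u^+=u$. By Propositions~\ref{p:entire} and~\ref{p:deg}, it is a smooth solution with $|u|\to1$ and degree $d$ at infinity, and $\int(1-|u|^2)^2\leq2c<2\pi d^2$. The same is true of
\[
u^-(z)=e^{-i\alpha}u(e^{i\alpha}z),\qquad\alpha=\frac\pi{2n}.
\]
This map inherits the first identity in \eqref{eq:sym}, and
\[
u^-(\bar z)=e^{-i\alpha}u\big(e^{2i\alpha}\,\overline{e^{i\alpha}z}\big)=-e^{i\alpha}\,\overline{u(e^{i\alpha}z)}=-\overline{u^-(z)}.
\]
On the real axis $u^+$ is real and $u^-$ is purely imaginary. Both have modulus tending to $1$, so $u^-\neq\pm u^+$.
\end{proof}

\begin{remark}
The last computation applies to every equivariant map, so the two classes in \eqref{eq:sym} are exchanged by a rotation. It is stated in \cite[Remark~1.3]{KLS} that the two solutions found there remain distinct modulo the symmetries of the equation, rotations included. That statement does not follow from the sign in \eqref{eq:sym}, and we do not claim it.
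\end{remark}

\end{document}
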